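\documentclass[reqno, 12pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, url}
\usepackage{hyperref}

\newcommand \R {\mathbb{R}}
\newcommand \eps {\varepsilon}

\DeclareMathOperator \supp {supp}
\DeclareMathOperator \Id {Id}
\DeclareMathOperator \re {Re}
\DeclareMathOperator \im {Im}
\DeclareMathOperator \sgn {sgn}

\newtheorem*{thm}{Theorem}

\numberwithin{equation}{section}

\title{Extending cutoff resolvent estimates via a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Datchev's theorem that a cutoff resolvent bound at a positive energy persists in a complex disc around that energy. A dilation near infinity turns a change of energy into a compactly supported perturbation, and one Neumann series then gives both the continuation and the bound.
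\end{abstract}

\maketitle

\section{Introduction}

Consider the semiclassical Schr\"odinger operator and its resolvent,
\[
P = -h^2\Delta + V(x), \qquad R(\lambda) = (P-\lambda)^{-1}, \qquad \im \lambda > 0,
\]
with $V \in L^\infty(\R^n)$ supported in $\{|x|<R_0\}$, $n \ge 1$. Fix an energy $E>0$ and a cutoff $\chi \in C_0^\infty(\R^n)$ equal to $1$ on $\{|x| \le R_0+1\}$. We write $\chi R(E+i0)\chi$ for the limit in operator norm of $\chi R(E+i\eps)\chi$ as $\eps \to 0^+$. This limit always exists if $V$ is real; for complex $V$ its existence is part of the hypothesis below.

\begin{thm}
Let $a \colon (0,h_0] \to (0,\infty)$ be any function such that
\begin{equation}\label{e:hyp}
\|\chi R(E+i0)\chi\|_{L^2(\R^n) \to L^2(\R^n)} \le a(h), \qquad 0<h\le h_0.
\end{equation}
Then, for some $C, h_1>0$, the continuation of $\chi R(\lambda)\chi$ from the upper half plane is holomorphic, and satisfies
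\begin{equation}\label{e:concl}
\|\chi R(\lambda)\chi\|_{L^2(\R^n) \to L^2(\R^n)} \le Ca(h), \qquad \text{for } |\lambda - E| \le \frac 1{Ca(h)}, \quad 0<h\le h_1.
\end{equation}
\end{thm}

For real and smooth $V$, the size of $a(h)$ reflects the classical trapping at energy $E$. It can be taken of order $1/h$ when there is no trapping \cite{rt}, of order $\log(1/h)/h$ for sufficiently thin hyperbolic trapped sets \cite{nz}, and of order $e^{C/h}$ in general \cite{b02}. No dynamical information enters the Theorem.

The Theorem is due to Datchev \cite{d}, who assumed that $V$ is smooth and that $1 \le a(h) \le h^{-N}$; for earlier results of this kind see Burq \cite{b98} and Christianson \cite{c}. The proof in \cite{d} passes to an operator with a complex absorbing potential and back, using the gluing construction of Datchev--Vasy \cite{dv} and propagation of singularities. The simplest earlier proof we know is Vodev's \cite[Theorem 1.5]{v} (see also \cite[Chapter 6]{dz} and \cite[\S 5]{s}). It needs neither smoothness nor a polynomial bound, so we claim no novelty for the statement above. Vodev's identity writes $\chi R(\lambda)\chi - \chi R(E)\chi$ as a sum of five terms. Four of them are estimated by continuing the free resolvent below the real axis, bounding it there between Sobolev spaces, and applying Cauchy's inequality. The terms containing the unknown $\chi R(\lambda)\chi$ are then absorbed.

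The proof given here reads the Theorem off from one explicit formula, \eqref{e:formula}, which comes from the chain rule. All resolvent estimates are made at a single point of the upper half plane, where the resolvents are ordinary bounded operators on $L^2$. We need no continuation of the free or the perturbed resolvent, no estimate below the real axis, and no microlocal analysis. The only fact used about the free resolvent is the classical bound \eqref{e:free}. We include its short proof, so that the argument is self-contained.

The change of variables is the one used in complex scaling by Hunziker \cite{h} and Sj\"ostrand--Zworski \cite{sz}, following Aguilar--Combes \cite{ac}. Instead of fixing a scaling angle, we tie the scaling factor to $\lambda$ so that the operator near infinity does not change at all. This is why none of the spectral theory of scaled operators is required. Frequency-dependent scalings are familiar in numerical work, see e.g.\ \cite{nw}. Neumann series for compactly supported perturbations are used to prove holomorphy with respect to coefficients and shapes by Spence--Wunsch \cite{sw} and Hiptmair--Schwab--Spence \cite{hss}. Our preliminary step, which replaces $\chi$ by a weight, is standard: compare Robert--Tamura \cite{rt} and Bony--Petkov \cite[Theorem 1.1 and Proposition 1.5]{bp}.

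\section{Proof of Theorem}

Put $P_0 = -h^2\Delta$. The dilation $x \mapsto (1+t)x$ conjugates $P_0 - z/(1+t)^2$ to a constant multiple of $P_0 - z$. We will perform this dilation only away from $\supp \chi$. The cutoff resolvent does not notice it, and the change of spectral parameter is traded for a compactly supported perturbation of size $|t|$. Since this perturbation has order two and reaches outside $\supp\chi$, we first put \eqref{e:hyp} in a more convenient form.

Throughout, $h \in (0,1]$ is small, $a = a(h)$, and
\[
z = E+i\eps, \qquad 0 < \eps \le h,
\]
where $\eps$ is so small (depending on $h$) that $\|\chi R(z)\chi\| \le 2a$. The positive constants $C$ and $c$, and the required smallness of $h$, are independent of $\eps$, and $C$ and $c$ are independent of $h$. Unmarked norms are those of $L^2(\R^n)$ and of operators on it. Set
\[
w(x) = (1+|x|^2)^{-1/2}, \qquad \|u\|_{H^2_h} = \|(P_0+1)u\|,
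\]
so that $|\partial^\alpha w| \le C_\alpha w$, and $\|(h\partial)^\alpha u\| \le \|u\|_{H^2_h}$ for $|\alpha| \le 2$. We will see that \eqref{e:hyp} gives
\begin{equation}\label{e:weighted}
a \ge c/h, \qquad \|wR(z)w\|_{L^2 \to H^2_h} \le Ca,
\end{equation}
and that \eqref{e:weighted} gives \eqref{e:concl}. For the first implication we use Agmon's estimate \cite{a} for $R_0(z) = (P_0-z)^{-1}$, which is proved at the end:
\begin{equation}\label{e:free}
\|wR_0(z)w\| + \|w\, h\nabla R_0(z)w\| \le C/h.
\end{equation}

\begin{proof}[Proof that \eqref{e:hyp} $\Longrightarrow$ \eqref{e:weighted}]
Let $u = e^{i\sqrt E x_1/h}\varphi(x)$, where $\varphi \in C_0^\infty(\{R_0<|x|<R_0+1\})$ is fixed and $\|\varphi\|=1$. Then $\|(P-z)u\| \le Ch$ and $u = \chi R(z)\chi (P-z)u$, so $1 \le Cha$.

Next fix $\psi \in C_0^\infty(\{|x|<R_0+1\})$ equal to $1$ on $\{|x| \le R_0\}$. Since $V(1-\psi)=0$, we have $(P-z)(1-\psi)R_0(z) = \Id - \psi - [P_0,\psi]R_0(z)$. Hence
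\[
R(z)w = (1-\psi)R_0(z)w + R(z)A, \qquad A = \psi w + [P_0,\psi]R_0(z)w.
\]
Here $A = \chi A$, and $\|A\| \le C$ by \eqref{e:free}, because $[P_0,\psi] = -h(2\nabla\psi\cdot h\nabla + h\Delta\psi)$. Multiplying on the left by $\chi$, and then by $w$, we get
\[
\|\chi R(z)w\| \le C/h + C\|\chi R(z)\chi\|, \qquad \|wR(z)w\| \le C/h + C\|wR(z)\chi\|.
\]
The operators $\chi R(z)w$ and $wR(z)\chi$ are transposes for the pairing $\int uv$, so they have the same norm. Thus $\|wR(z)w\| \le Ca$. Finally, $v = wR(z)wf$ satisfies
\[
(P_0+1)v = w^2f + (1+z-V)v + [P_0,w]w^{-1}v.
\]
The last term has norm at most $Ch\|v\|_{H^2_h}$, so for small $h$ we obtain $\|v\|_{H^2_h} \le Ca\|f\|$.
\end{proof}

\begin{proof}[Proof that \eqref{e:weighted} $\Longrightarrow$ \eqref{e:concl}]
Fix $X \in C^\infty(\R^n;\R^n)$ with $X=0$ on $\supp\chi$ and $X(x)=x$ for large $|x|$. Let $J$ be the transpose of its Jacobian matrix. For small real $t$, the map $x \mapsto x+tX(x)$ is a diffeomorphism of $\R^n$, and
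\[
U_tu(x) = u(x+tX(x))
\]
is invertible on $L^2$ and on $H^2$. The diffeomorphism fixes every point of $\supp\chi$, and so preserves the complement. Therefore $\chi U_t = U_t\chi = \chi$ and $U_tVU_t^{-1} = V$. By the chain rule,
\[
(1+t)\,U_t\nabla U_t^{-1} = M_t\nabla, \qquad M_t = (1+t)(\Id+tJ)^{-1} = \Id + t(\Id - J)(\Id+tJ)^{-1},
\]
and consequently
\begin{equation}\label{e:conj}
(1+t)^2\,U_tPU_t^{-1} = P+Q_t, \qquad Q_t = h^2\Delta - (hM_t\nabla)\cdot(hM_t\nabla) + (2t+t^2)V.
\end{equation}

The formula for $Q_t$ makes sense for small complex $t$. Since $\Id - J$ has compact support, it shows that $Q_t = \sum_{|\alpha|\le2} q_\alpha (h\partial)^\alpha$, with coefficients which are supported in a fixed ball, holomorphic in $t$, and bounded by $C|t|$. By \eqref{e:weighted}, the operator
\[
K_t = w^{-1}Q_tR(z)w
\]
is bounded on $L^2$ and holomorphic in $t$, and for a suitable $c>0$,
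\begin{equation}\label{e:small}
\|K_t\| \le C|t|a \le 1/2, \qquad |t| \le c/a.
\end{equation}

Now let $\lambda = z/(1+t)^2$. For real $t$ near $0$, $\lambda$ is in the resolvent set of $P$, and \eqref{e:conj} gives
\[
(1+t)^2\,U_t(P-\lambda)U_t^{-1}R(z)w = (P-z+Q_t)R(z)w = w(\Id+K_t).
\]
Multiply on the left by $\chi U_tR(\lambda)U_t^{-1}$ and on the right by $(\Id+K_t)^{-1}w^{-1}\chi$. Since $\chi U_t = U_t^{-1}\chi = \chi$, the result is
\begin{equation}\label{e:formula}
\chi R(\lambda)\chi = (1+t)^2\,\chi R(z)w\,(\Id+K_t)^{-1}w^{-1}\chi, \qquad t = (z/\lambda)^{1/2}-1.
\end{equation}

On the disc $D = \{|\lambda-z|<r\}$, where $r = cE/(2a)$, the function $t = t(\lambda)$ is holomorphic and $|t| \le 2|\lambda-z|/E < c/a$. By \eqref{e:weighted} and \eqref{e:small}, the right side of \eqref{e:formula} is therefore holomorphic in $D$, with norm at most $Ca$. It agrees with $\chi R(\lambda)\chi$ on a line segment through $z$, hence on $D \cap \{\im\lambda>0\}$ by the identity theorem. So it is the continuation of $\chi R(\lambda)\chi$ to $D$. As $r$ does not depend on $\eps$, we may take $\eps<r/2$. Then $D$ contains $\{|\lambda-E| \le r/2\}$, and \eqref{e:concl} follows.
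\end{proof}

\begin{proof}[Proof of \eqref{e:free}]
Take the Fourier transform in all variables except $x_j$, with dual variable $\xi'$. Then $h\partial_jR_0(z)$ becomes the operator on $L^2(\R)$ with kernel
\[
-\frac 1{2h}\sgn(x_j-y_j)\,e^{ik|x_j-y_j|/h}, \qquad k^2 = z-h^2|\xi'|^2, \quad \im k>0.
\]
This kernel is bounded by $1/(2h)$, so after multiplication by $(1+x_j^2)^{-1/2}(1+y_j^2)^{-1/2}$ it has Hilbert--Schmidt norm at most $\pi/(2h)$, for every $\xi'$. As $w \le (1+x_j^2)^{-1/2}$, Plancherel's theorem gives $\|w\,h\partial_jR_0(z)w\| \le \pi/(2h)$.

For the other term, let $u = R_0(z)wf$ with $\|f\|=1$. Pair $(P_0-z)u = wf$ with $w^2u$, integrate by parts, and take real parts. Using $|\nabla w| \le w \le 1$, we find
\[
E\|wu\|^2 \le \|w\,h\nabla u\|^2 + \big(2h\|w\,h\nabla u\|+1\big)\|wu\| \le Ch^{-2} + C\|wu\|,
\]
and so $\|wu\| \le C/h$.
\end{proof}

\end{document}
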